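# The R-matrix presentation of quantum affine algebras in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the RLL relations of Reshetikhin and Semenov-Tian-Shansky present the quantum affine algebra, up to an explicit central polynomial factor. This holds for every affine type, every nontrivial finite-dimensional module of type 1, and every $q$ that is not a root of unity. A crossing relation removes the extra factor. The result follows from a rigidity theorem valid for all symmetrizable Kac–Moody algebras. We also obtain reflection equation presentations of quasi-split ıquantum groups in all symmetrizable types.

## 1. Introduction

### 1.1. The problem and previous results

Faddeev, Reshetikhin and Takhtajan [FRT] attach to an R-matrix an algebra with relations $RL_1L_2=L_2L_1R$. The affine version is due to Reshetikhin and Semenov-Tian-Shansky [RS]; see also [FR]. The universal R-matrix gives a homomorphism from this algebra to the Drinfeld–Jimbo quantum group. The problem is to decide whether the RLL relations present the quantum group, up to central elements.

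Uniform answers are known in two settings.

* For Yangians, the result is due to Drinfeld [Dr] and Wendlandt [We].
* In finite type, Gautam, Rupert and Wendlandt [GRW] treat all finite-dimensional modules over $\mathbb C[[\hbar]]$. Rupert and Wendlandt [RW] treat irreducible modules in characteristic zero, for $q$ not a root of unity.

The paper [GRW] describes its results as a prerequisite for the general affine case. That case has been studied type by type, for vector representations, using explicit R-matrices and Gauss decompositions. Type $A$ is due to Ding and Frenkel [DF] (see also [FM]). Types $B,C,D$ are due to Jing, Liu and Molev [JLM] (see also [HM]). Some twisted classical types are treated in [Sh, LP, JZL]. To my knowledge, neither the exceptional types nor general modules have been treated.

For affine quantum symmetric pairs, reflection equation presentations are known in type $A$ [MRS, Ko, Lu]. This includes the $q$-Onsager algebra [Te, BG]. The extension to generalized $q$-Onsager algebras is proposed in [BG].

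### 1.2. Results

Let $\Bbbk$ be any field and let $q\in\Bbbk^\times$ not be a root of unity. We assume that $\Bbbk$ contains a root $q^{1/N}$, fixed throughout, for which the fractional powers below make sense.

Let $\hat{\mathfrak g}$ be any affine Kac–Moody algebra, twisted or untwisted, with $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$. Number the simple roots so that the null root $\delta=\sum a_i\alpha_i$ has $a_0=1$. Put $\bar Q=\bigoplus_{i\ne0}\mathbb Z\alpha_i$.

Let $W=\bigoplus_{\mu\in\mathbb Q\bar Q}W_\mu$ be a finite-dimensional type 1 module over the quantum affine algebra, with at least one nonzero weight. Its weights generate a lattice $\bar\Lambda\supset\bar Q$. We take $U_q(\hat{\mathfrak g})$ with Cartan generators $K_\mu$ ($\mu\in\bar\Lambda$) and $C^{\pm1}=K_{\pm\delta}$. The universal R-matrix gives $R(z)\in\operatorname{End}(W\otimes W)[[z]]$ and L-operators $\mathcal L^\pm(z)$ with entries in $U_q(\hat{\mathfrak g})$. Conventions are fixed in §§2 and 4.

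Choose a total order on the group $\bar\Lambda$ with $\alpha_i>0$ for $i\neq0$. Let $U(R)$ be generated by a copy $\{K_\mu\}$ of $\bar\Lambda$, a central unit $C$, and the coefficients of
$$L^\pm(z)\in\operatorname{End}(W)\otimes U(R)[[z^{\pm1}]].$$
We require the constant term of $L^+$ (resp. $L^-$) to map $W_\mu$ into the weights $\ge\mu$ (resp. $\le\mu$), with diagonal block $K_\mu\,\mathrm{id}$ (resp. $K_{-\mu}\,\mathrm{id}$). The remaining relations are
$$
\begin{aligned}
R(z/w)L_1^\pm(z)L_2^\pm(w)&=L_2^\pm(w)L_1^\pm(z)R(z/w),\\
R(C^{-1}z/w)L_1^+(z)L_2^-(w)&=L_2^-(w)L_1^+(z)R(Cz/w).
\end{aligned}\tag{1}
$$

Let $\mathcal P^\pm$ be the polynomial algebra on the coordinates of a generic series
$$Z^\pm(z)\in1+z^{\pm1}\operatorname{End}_{U_q(\hat{\mathfrak g})}(W)[[z^{\pm1}]].$$
This is a scalar series if $W$ is absolutely irreducible. Put $\xi=q^{\sum a_i(\alpha_i,\alpha_i)}$. Let $D$ act on $W_\mu$ by $q^{(\varrho,\mu)}$, where $\varrho$ is the sum of the positive roots in $\bar Q$.

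**Theorem A.**

1. *The assignment $L^\pm(z)\mapsto\mathcal L^\pm(z)Z^\pm(z)$, fixing $K_\mu$ and $C$, is an isomorphism*
$$U(R)\cong U_q(\hat{\mathfrak g})\otimes\mathcal P^+\otimes\mathcal P^-.$$
2. *The algebra $U_q(\hat{\mathfrak g})$ is the quotient of $U(R)$ by the crossing relations*
$$\big(D^{-1}L^\pm(z)^{-1}D\big)^t\,L^\pm(\xi z)^t=1.\tag{2}$$

Section 4 also covers the usual variants, with unconstrained diagonal entries or a rescaled R-matrix.

Theorem A follows from **Theorem B** (§3), the corresponding statement for an arbitrary symmetrizable Kac–Moody algebra. There the module need not be irreducible, integrable or of highest weight. Theorem B also applies to quantum affine superalgebras with nonzero dual Coxeter number, in bosonized form.

**Theorem C** (§5) identifies a reflection equation algebra with the tensor product of a quasi-split ıquantum group and a polynomial algebra. It includes the generalized $q$-Onsager algebras of all affine types. Roots of unity and symmetric pairs that are not quasi-split are not treated.

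### 1.3. The method

As in [RW], we read off Chevalley generators from the simple root components of $L^\pm$. A general argument with skew-primitive elements gives the Serre relations. We can then form $Z=(\mathcal L^+)^{-1}L^+$ inside the RLL algebra, and the RLL relation becomes
$$(L_2^+)^{-1}Z_1L_2^+=R^{-1}Z_1R.$$
In the second tensor factor, the left side is upper triangular and the right side is lower triangular. Both are therefore diagonal, and this forces $Z$ to be an intertwiner with central entries. The proof needs no explicit R-matrix, PBW basis or classical limit. Removing the center with the square of the antipode follows [Dr, We].

## 2. Preliminaries

### 2.1. The quantum group

Let $\Lambda$ be an abelian group containing finitely many linearly independent elements $\alpha_i$. Put $Q=\bigoplus\mathbb Z\alpha_i$ and $Q_+=\bigoplus\mathbb Z_{\ge0}\alpha_i$. Let $\chi:\Lambda\times\Lambda\to\Bbbk^\times$ be a symmetric bicharacter.

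Let $\tilde U$ be generated by $E_i$, $F_i$ and a copy $\{K_\mu\}$ of $\Lambda$. Writing $K_i=K_{\alpha_i}$, its relations are
$$K_\mu E_iK_{-\mu}=\chi(\mu,\alpha_i)E_i,\quad K_\mu F_iK_{-\mu}=\chi(\mu,\alpha_i)^{-1}F_i,\quad [E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}).$$
It is a $Q$-graded Hopf algebra in which the $K_\mu$ are grouplike and
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.$$
Define a character $\rho:Q\to\Bbbk^\times$ by $\rho(\alpha_i)=\chi(\alpha_i,\alpha_i)$. The antipode $\sigma$ satisfies $\sigma^2=\rho(\beta)$ in weight $\beta$.

The $E_i$ and the $F_i$ generate free algebras $\tilde U^+$ and $\tilde U^-$. Adjoining the $K_\mu$ gives $\tilde U^{\ge0}$ and $\tilde U^{\le0}$. For $y\in\tilde U^-$ we have
$$[E_i,y]=r_i(y)K_i-K_i^{-1}l_i(y).$$
Here $l_i$ (resp. $r_i$) sums over all ways of deleting a letter $F_i$ from a word, with a factor $\chi(\alpha_i,\alpha_j)^{-1}$ for each letter $F_j$ to its left (resp. right).

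Let $J^\pm\subset\tilde U^\pm$ be the radicals of the standard pairing, and put $U=\tilde U/(J^+,J^-)$. We use the following standard consequences of the double construction, together with (5) and (6) below. See [L, Chapters 1, 3, 4], and [He] for general $\chi$.

**(U1)** The ideals $J^\pm$ are graded, and $J^-$ is stable under $l_i,r_i$. The elements of $J^-$ of height less than $n$ generate a Hopf ideal of $\tilde U^{\le0}$. Modulo this ideal, each $s\in J^-_{-\beta}$ of height $n$ satisfies $\Delta s=s\otimes1+K_{-\beta}\otimes s$. The same holds for $J^+$, with $\Delta s=s\otimes K_\beta+1\otimes s$.

**(U2)** We have $U\cong U^-\otimes\Bbbk[\Lambda]\otimes U^+$, where $U^\pm=\tilde U^\pm/J^\pm$. For $\beta\ne0$, an element of $U^+_\beta$ commuting with every $F_i$ is zero.

**(U3)** The quasi-R-matrix $\Theta=\sum_{\beta\in Q_+}\Theta_\beta$ has $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$, $\Theta_0=1$ and $\Theta_{\alpha_i}=E_i\otimes F_i$. It satisfies
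$$
\begin{gathered}
(\mathrm{id}\otimes l_i)\Theta=(E_i\otimes1)\Theta,\qquad(\mathrm{id}\otimes r_i)\Theta=\Theta(E_i\otimes1),\\
[\Theta,F_i\otimes1]=(K_i\otimes F_i)\Theta-\Theta(K_i^{-1}\otimes F_i).
\end{gathered}\tag{3}
$$

**Lemma 1.** *Let $s\neq0$ have weight $-\beta$ in a graded Hopf quotient of $\tilde U^{\le0}$. If $\Delta s=s\otimes1+K_{-\beta}\otimes s$, then $\chi(\beta,\beta)=\rho(\beta)$. The analogous statement holds for $\tilde U^{\ge0}$.*

*Proof.* We have $\sigma(s)=-K_\beta s$, so $\sigma^2(s)=K_\beta sK_{-\beta}=\chi(\beta,\beta)^{-1}s$. Also $\sigma^2(s)=\rho(\beta)^{-1}s$. The other case is the same. ∎

The *Kac–Moody case* is $\chi(\mu,\nu)=q^{(\mu,\nu)}$. Here the form is rational valued, $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$, and $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ is a generalized Cartan matrix. In this case $U$ is the Drinfeld–Jimbo algebra with $E_i$ rescaled. For generic $q$ this is [L, 33.1.5]. We include the Gabber–Kac argument for our $q$.

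**Lemma 2.** *In the Kac–Moody case, the quantum Serre elements generate $J^\pm$.*

*Proof.* Let $U'$ be the quotient of $\tilde U$ by the Serre relations. It is a Hopf algebra with a triangular decomposition, and it maps onto $U$. Suppose that $J^-$ has nonzero image in $U'$. Choose $s\ne0$ in this image, of weight $-\beta=-\sum n_i\alpha_i$ and minimal height. By (U1), $l_i(s)=0$ and $[E_i,s]=0$ for all $i$. By Lemma 1,
$$(\beta,\beta)=\sum n_i(\alpha_i,\alpha_i)>0.$$

Fix $i$. Let $N_i\subset U'^-$ be the subalgebra generated by all $\operatorname{ad}(F_i)^mF_j$ with $j\ne i$. By the Serre relations, $N_i$ is a locally finite module for the adjoint action of $E_i,F_i,K_i^{\pm1}$. Since $[E_i,b]=\operatorname{ad}(E_i)(b)K_i$, the map $l_i$ vanishes on $N_i$.

Write $s=\sum_{m\le M}b_mF_i^m$ with homogeneous $b_m\in N_i$ and $b_M\ne0$. Then $l_i^M(s)$ is a nonzero multiple of $b_M$, so $M=0$. Thus $s$ is a highest weight vector in $N_i$, which gives $(\beta,\alpha_i)\le0$. This holds for every $i$, so $(\beta,\beta)\le0$, a contradiction. The case of $J^+$ is symmetric. ∎

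### 2.2. Matrices and L-operators

A *weight module* is a $\Lambda$-graded $U$-module $(V,\pi)$ whose components $V_\mu$ are finite-dimensional, with $K_\nu$ acting on $V_\mu$ by $\chi(\nu,\mu)$. Write $e_i,f_i,k_\nu$ for the images of $E_i,F_i,K_\nu$. Fix a basis $(v_a)$ of $V$, with $v_a$ of weight $\mu_a$.

A *matrix of degree $\beta$* over an algebra $A$ is an element of $\prod_\mu\operatorname{Hom}(V_\mu,V_{\mu+\beta})\otimes A$. We use formal sums $Y=\sum Y_\beta$ of such matrices. Operators on $V$ and elements of $A$ are also regarded as matrices.

On $V\otimes V$ we write $Y_1=Y\otimes1$ and $Y_2=1\otimes Y$. A homogeneous matrix there has a *first degree* $a$, a *second degree* $b$ and a *total degree* $a+b$. In §§2, 3 and 5, each calculation on $V\otimes V$ involves series supported in one of the monoids
$$\{a,\ a+b\in Q_+\},\qquad\{a,\ -b\in Q_+\},\qquad\{-b,\ -a-b\in Q_+\}.$$
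Products are therefore defined, and series with invertible constant term are invertible.

Let $H$ be the diagonal matrix equal to $K_\mu$ on $V_\mu$. Let $\Pi$ act on $V_\mu\otimes V_\nu$ by $\chi(\mu,\nu)$. For a matrix $Y$ and an operator $x$ on $V$, both of degree $\beta$,
$$\Pi^{-1}Y_1\Pi=Y\otimes k_\beta^{-1},\qquad\Pi^{-1}Y_2\Pi=k_\beta^{-1}\otimes Y,\qquad H^{-1}xH=K_{-\beta}x.\tag{4}$$
Put $\theta=(\pi\otimes\pi)\Theta=\sum\theta_\beta$ and
$$R=\Pi\theta,\qquad\mathcal L^+=H\,(\pi\otimes\mathrm{id})(\Theta),\qquad\mathcal L^-=(\pi\otimes\mathrm{id})(\Theta_{21})^{-1}H^{-1}.$$
Applying $\pi$ to the entries of $\mathcal L^+$ and $\mathcal L^-$ gives $R$ and $R_{21}^{-1}$. Quasitriangularity says that
$$\mathcal L^\pm\,(\pi\otimes\mathrm{id})\Delta(x)=(\pi\otimes\mathrm{id})\Delta^{\rm op}(x)\,\mathcal L^\pm\qquad(x\in U),\tag{5}$$
$$\Delta(\mathcal L^\pm_{ab})=\sum_c\mathcal L^\pm_{cb}\otimes\mathcal L^\pm_{ac}.\tag{6}$$

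**Lemma 3.** *Let $\phi:U\to A$ be a homomorphism, and write $\mathcal L^\pm$ also for their images under $\phi$. Let $T$ be a matrix over $A$, supported in $Q_+$ or in $-Q_+$, such that*
$$T\,(\pi\otimes\phi)\Delta(x)=(\pi\otimes\phi)\Delta^{\rm op}(x)\,T\quad\text{for all }x.\tag{7}$$
*Then $R\mathcal L_1^+T_2=T_2\mathcal L_1^+R$ and $RT_1\mathcal L_2^-=\mathcal L_2^-T_1R$. The first identity needs $\phi$ and (7) only on $U^{\le0}$.*

*Proof.* Take $x=\mathcal L^+_{ab}$. By (6), $(\pi\otimes\phi)\Delta(x)$ and $(\pi\otimes\phi)\Delta^{\rm op}(x)$ are the $(a,b)$ entries, in the first factor, of $\mathcal L_1^+R$ and $R\mathcal L_1^+$. This gives the first identity. Taking $x=\mathcal L^-_{ab}$ similarly gives $T_1\mathcal L_2^-R^{-1}=R^{-1}\mathcal L_2^-T_1$. ∎

## 3. The rigidity theorem

Call $\beta\in Q$ *null* if $\chi(\beta,\mu)=1$ for all $\mu\in\Lambda$. We make one assumption on the weight module $V$.

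**(H)** *If $\beta\in Q_+\setminus\{0\}$ and $k_\beta^2=1$, then $\beta$ is null and $\rho(\beta)\ne1$.*

A null simple root would have $\rho(\alpha_i)=1$. So (H) implies $k_i\ne k_i^{-1}$, and hence $e_i\ne0$ and $f_i\ne0$.

*Kac–Moody algebras.* Here $\rho(\beta)$ is a positive power of $q$, so (H) holds whenever the weights of $V$ span $\Lambda\otimes\mathbb Q$. This can always be arranged if the Dynkin diagram is connected and some weight is not orthogonal to $Q$. Indeed, a weight not orthogonal to $\alpha_i$ gives $e_i\ne0$. This in turn gives, for each neighbor $j$ of $i$, a weight not orthogonal to $\alpha_j$. So all $e_i$ are nonzero, and we may take $\Lambda$ to be the group generated by the weights.

*Superalgebras.* Consider the untwisted affinization of $\mathfrak{sl}(m|n)$ with $m\ne n$, of $\mathfrak{osp}(m|2n)$ with $m\ne2n+2$, of $F(4)$, or of $G(3)$. Include the parity $p$ in the grading and put $\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{(\mu,\nu)}$. Then $U$ is the bosonized quantum affine superalgebra defined by the radical. Again (H) holds if the weights span $\Lambda\otimes\mathbb Q$. Any $\beta$ in (H) is then a multiple of the even root $\delta$, and $\rho(\delta)=\pm q^{2h^\vee}$ with $h^\vee\ne0$.

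Let $\mathcal A(V)$ be generated by a copy $\{K_\mu\}$ of $\Lambda$ and the entries of
$$L^\pm=H^{\pm1}+\sum_{\beta\in\pm Q_+\setminus\{0\}}L^\pm_\beta,$$
with relations
$$K_\mu L^\pm_\beta K_{-\mu}=\chi(\mu,\beta)^{-1}L^\pm_\beta,\tag{W}$$
$$RL_1^\epsilon L_2^\eta=L_2^\eta L_1^\epsilon R,\qquad(\epsilon,\eta)=(+,+),\ (-,-),\ (+,-).\tag{RLL}$$
By (W), $\Pi H_1$ commutes with $L_2^\pm$ and $\Pi H_2$ commutes with $L_1^\pm$. Conversely, if the weights of $V$ generate $\Lambda$, then (W) follows from the components of (RLL) of first degree $0$. Let $\mathcal A^+(V)$ be defined in the same way using only the $K_\mu$ and $L^+$.

Let $\mathcal Z^\pm$ be the commutative algebra generated by the entries of
$$Z^\pm=1+\sum_{\beta\in\pm Q_+\setminus\{0\}}Z^\pm_\beta,$$
with relations $[Z^\pm,\pi(U)]=0$. These relations are linear, so $\mathcal Z^\pm$ is a polynomial algebra. They force $Z^\pm_\beta=0$ unless $\beta$ is null.

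**Theorem B.** *Assume (H).*

1. *The assignment $K_\mu\mapsto K_\mu$, $L^\pm\mapsto\mathcal L^\pm Z^\pm$ defines an isomorphism $\Phi:\mathcal A(V)\to U\otimes\mathcal Z^+\otimes\mathcal Z^-$.*
2. *The same assignment gives $\mathcal A^+(V)\cong U^{\le0}\otimes\mathcal Z^+$.*
3. *The algebra $U$ is the quotient of $\mathcal A(V)$ by the relations*
$$\sum_c\rho(\mu_b-\mu_c)\,\big((L^\pm)^{-1}\big)_{cb}\,L^\pm_{ac}=\delta_{ab}.\tag{8}$$

The sum in (8) is finite by triangularity.

*Proof.* By (5) and Lemma 3, the matrices $\mathcal L^\pm$ satisfy (RLL). The matrices $Z^\pm$ have central entries and null degrees, and $Z_1^\pm,Z_2^\pm$ commute with $R$. Hence $\Phi$ is well defined. We construct its inverse.

**Step 1. Chevalley generators.** Suppose that $\beta\ne0$ is not a sum of two nonzero degrees occurring in $L^+$. Write $L^+_\beta=HY$. Take the part of total degree $\beta$ in the $(+,+)$ relation. Using (W), move the factor $H_1H_2$, which commutes with $R$, to the left and cancel it. The result is
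$$R\,(Y\otimes k_\beta+1\otimes Y)=(Y\otimes1+k_\beta\otimes Y)\,R.$$
By (4), this says $\theta(Y\otimes k_\beta+1\otimes Y)=(Y\otimes k_\beta^{-1}+1\otimes Y)\theta$. Its component of first degree $\beta$ is
$$Y\otimes(k_\beta-k_\beta^{-1})=[1\otimes Y,\theta_\beta].\tag{9}$$

Under the corresponding assumption on $L^-$, write $L^-_{-\beta}=YH^{-1}$. The same calculation gives $\theta(Y\otimes1+k_\beta^{-1}\otimes Y)=(Y\otimes1+k_\beta\otimes Y)\theta$. In second degree $-\beta$ this reads
$$(k_\beta-k_\beta^{-1})\otimes Y=[\theta_\beta,Y\otimes1].\tag{10}$$

Take $\beta=\alpha_i$. Then $\theta_\beta=e_i\otimes f_i$ and $k_i\ne k_i^{-1}$. So there are unique elements $\mathsf E_i,\mathsf F_i\in\mathcal A(V)$ with
$$L^+_{\alpha_i}=He_i\mathsf F_i,\qquad L^-_{-\alpha_i}=-f_i\mathsf E_iH^{-1}.$$

**Step 2. The intertwining relations.** Let $L$ be either $L^+$ or $L^-$. By (4) and (W), the component of first degree $\alpha_i$ in $RL_1^+L_2=L_2L_1^+R$ is
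$$\Pi H_1(e_i)_1\,\big((f_iK_i^{-1}+\mathsf F_i)L\big)_2=\Pi H_1(e_i)_1\,\big(L(f_i+k_i^{-1}\mathsf F_i)\big)_2.$$
The component of second degree $-\alpha_i$ in $RL_1L_2^-=L_2^-L_1R$ is
$$\Pi\,(e_iL-L\mathsf E_i)_1\,(f_i)_2H_2^{-1}=\Pi\,(Le_iK_i-k_i\mathsf E_iL)_1\,(f_i)_2H_2^{-1}.$$
Since $e_i$ and $f_i$ are nonzero, we obtain
$$
\begin{aligned}
L(f_i+k_i^{-1}\mathsf F_i)&=(f_iK_i^{-1}+\mathsf F_i)L,\\
L(e_iK_i+\mathsf E_i)&=(e_i+k_i\mathsf E_i)L.
\end{aligned}\tag{11}
$$

Take $L=L^+$ in the second equation and extract degree $\alpha_j$. Using $k_i\mathsf E_iH=H\mathsf E_i$ and $e_iH=He_iK_i^{-1}$, we get
$$e_j[\mathsf E_i,\mathsf F_j]=\delta_{ij}\,e_i(K_i-K_i^{-1}).$$
Together with (W), this gives a homomorphism $\phi:\tilde U\to\mathcal A(V)$ sending $E_i,F_i,K_\mu$ to $\mathsf E_i,\mathsf F_i,K_\mu$. By (11) and (W), both $L^+$ and $L^-$ satisfy (7) for all $x\in\tilde U$.

**Step 3. The map $\phi$ factors through $U$.** Let $s\in J^-_{-\beta}$. Assume by induction that $\phi$ kills all elements of $J^-$ of smaller height. By (U1) and $\pi(s)=0$, equation (7) for $x=s$ becomes
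$$L^+k_\beta^{-1}\phi(s)=\phi(s)L^+.$$
Its degree zero part on $V_\mu$ is
$$\chi(\beta,\mu)^{-1}K_\mu\phi(s)=\phi(s)K_\mu=\chi(\beta,\mu)K_\mu\phi(s).$$
If $\phi(s)\ne0$, it follows that $k_\beta^2=1$. By (H), $\chi(\beta,\beta)=1\ne\rho(\beta)$. But $s$ is nonzero in the Hopf quotient described in (U1), so this contradicts Lemma 1. Hence $\phi(J^-)=0$.

For $s\in J^+_\beta$, the equation is $L^-\phi(s)=k_\beta\phi(s)L^-$, and the same argument applies.

**Step 4. The remaining factor is central.** Write $\mathcal L^\pm$ also for their images under $\phi$, and put
$$\mathsf Z^\pm=(\mathcal L^\pm)^{-1}L^\pm.$$
These matrices have constant term $1$ and satisfy (W). Substitute $L^+=\mathcal L^+\mathsf Z^+$ in the first factor of the $(+,\eta)$ relation. Lemma 3 gives $L_2^\eta\mathcal L_1^+=R\mathcal L_1^+L_2^\eta R^{-1}$. After cancelling $R\mathcal L_1^+$ we find
$$(L_2^\eta)^{-1}\,\mathsf Z_1^+\,L_2^\eta=R^{-1}\,\mathsf Z_1^+\,R\qquad(\eta=\pm).\tag{12}$$

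Take $\eta=+$. All second degrees on the left lie in $Q_+$, and all second degrees on the right lie in $-Q_+$. So each side equals its part of second degree $0$. These parts are
$$H_2^{-1}\mathsf Z_1^+H_2=\sum_\beta\mathsf Z^+_\beta\otimes k_\beta,\qquad\Pi^{-1}\mathsf Z_1^+\Pi=\sum_\beta\mathsf Z^+_\beta\otimes k_\beta^{-1}.$$
Thus $\mathsf Z^+_\beta\ne0$ implies $k_\beta^2=1$, and then $\beta$ is null by (H). Both sides of (12) therefore equal $\mathsf Z_1^+$.

It follows that $\mathsf Z_1^+$ commutes with $R$ and, by (12), with $L_2^+$ and $L_2^-$. Its entries also commute with the $K_\mu$, since its degrees are null. So the entries of $\mathsf Z^+$ are central.

Next, $\mathsf Z^+$ commutes with every $k_\mu$, again because its degrees are null. Hence $\mathsf Z_1^+$ commutes with $\Pi$ and with $\theta$. In second degree $-\alpha_i$ this gives $[\mathsf Z^+,e_i]=0$. Since both $L^+$ and $\mathcal L^+$ satisfy (11), $\mathsf Z^+$ commutes with $f_i+k_i^{-1}\mathsf F_i$, and therefore with $f_i$. So $[\mathsf Z^+,\pi(U)]=0$.

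For $\mathsf Z^-$, the second identity of Lemma 3 turns the $(\epsilon,-)$ relation into
$$(L_1^\epsilon)^{-1}\,\mathsf Z_2^-\,L_1^\epsilon=R\,\mathsf Z_2^-\,R^{-1}.$$
Compare first degrees for $\epsilon=-$. As before, $\mathsf Z^-$ has null degrees and central entries, and $\mathsf Z_2^-$ commutes with $\theta$. This gives $[\mathsf Z^-,f_i]=0$, and the second equation of (11) gives $[\mathsf Z^-,e_i]=0$.

**Step 5. Parts 1 and 2.** By Steps 3 and 4, $\phi$ and $Z^\pm\mapsto\mathsf Z^\pm$ define a homomorphism
$$U\otimes\mathcal Z^+\otimes\mathcal Z^-\to\mathcal A(V).$$
It sends $\mathcal L^\pm Z^\pm$ to $L^\pm$. No simple root is null, so $Z^\pm_{\pm\alpha_i}=0$. Hence $\Phi(\mathsf E_i)=E_i$ and $\Phi(\mathsf F_i)=F_i$, and consequently $\Phi(\mathsf Z^\pm)=Z^\pm$. The two homomorphisms are mutually inverse.

For part 2, keep only the arguments about $L^+$, $\mathsf F_i$, $J^-$ and $\mathsf Z^+$. They use only (W) and the $(+,+)$ relation.

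**Step 6. Part 3.** By (6), $\sum_c\sigma(\mathcal L^\pm_{cb})\mathcal L^\pm_{ac}=\delta_{ab}$. Applying $\sigma^{-1}$ shows that $\sigma^{-1}(\mathcal L^\pm)=(\mathcal L^\pm)^{-1}$. Hence
$$\sigma(\mathcal L^\pm_{cb})=\rho(\mu_b-\mu_c)\big((\mathcal L^\pm)^{-1}\big)_{cb},$$
so the matrices $\mathcal L^\pm$ satisfy (8).

Conversely, impose (8). Fix $\beta\ne0$, and suppose that the nonconstant components of $Z^\pm$ of smaller height vanish. For $\mu_a-\mu_b=\beta$, compare (8) for $\mathcal L^\pm Z^\pm$ with (8) for $\mathcal L^\pm$. Only the terms $c=b$ and $c=a$ differ, and we obtain
$$\big(1-\rho(\beta)^{-1}\big)K_{\pm\beta}\,Z^\pm_{ab}=0.$$
If $\beta$ is null, then $\rho(\beta)\ne1$ by (H). If it is not null, then $Z^\pm_\beta=0$ already. By induction, (8) is equivalent to $Z^\pm=1$. ∎

## 4. Quantum affine algebras

### 4.1. Proof of Theorem A

Put $\Lambda=\bar\Lambda\oplus\mathbb Z\delta$ and $V=W[z^{\pm1}]$. Give $W_\mu z^m$ the weight $\mu+m\delta$, and multiply the actions of $E_0$ and $F_0$ by $z$ and $z^{-1}$. Then $V$ is a weight module whose weights generate $\Lambda$, so (H) holds. Its R-matrix is $R(z/w)$, where $w$ is the variable in the second factor.

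Let $C^d$ be the diagonal matrix equal to $C^m$ on $Wz^m$. Over $U(R)$, define matrices on $V$ by
$$L^+=C^dL^+(z),\qquad L^-=L^-(z)C^{-d}.\tag{13}$$
The same formulas define $\mathcal L^\pm(z)$ in terms of $\mathcal L^\pm$. The degree zero part of $L^\pm$ is $H^{\pm1}$. Since $C^{-d}zC^d=C^{-1}z$, the relations (1) are equivalent to (RLL).

The definition of $U(R)$ imposes triangularity only on the constant terms. We must show that $L^\pm$ is supported in $\pm Q_+$. Order $\Lambda$ lexicographically, comparing coefficients of $\delta$ first. All elements of $Q_+$ and all degrees of $L^+$ are nonnegative. So (W) follows, as before, from the components of first degree $0$. Also, only finitely many degrees of $L^+$ lie below any given one.

Suppose that some degree of $L^+$ lies outside $Q_+$, and let $\beta$ be the least such degree. It is not a sum of two nonzero degrees of $L^+$, since both would lie in $Q_+$. The calculation of (9) therefore applies, with $\theta_\beta=0$. It gives $k_\beta^2=1$, so $\beta$ is orthogonal to $\Lambda$. The form is positive definite on $\bar\Lambda$, so $\beta\in\mathbb Z_{\ge0}\delta\subset Q_+$, a contradiction. Equation (10) treats $L^-$ in the same way.

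It follows that $U(R)$ is the quotient of $\mathcal A(V)$ by the relations $L^\pm z=C^{\pm1}zL^\pm$. The matrices $\mathcal L^\pm$ satisfy these relations. Under $\Phi$ they therefore become $[Z^\pm,z]=0$, which reduces $\mathcal Z^\pm$ to $\mathcal P^\pm$. We obtain an isomorphism with
$$L^+(z)\mapsto\mathcal L^+(z)Z^+(z),\qquad L^-(z)\mapsto\mathcal L^-(z)Z^-(C^{-1}z).$$
Rescaling the generators of $\mathcal P^-$ by powers of $C$ proves part 1.

For part 2, note that $\rho(\gamma+m\delta)=q^{(\varrho,\gamma)}\xi^m$ for $\gamma\in\bar Q$. Substitute (13) into (8) and cancel powers of $C$. With indices now running over a basis of $W$, the result is
$$\sum_c\big(D^{-1}L^\pm(\xi^{-1}z)^{-1}D\big)_{cb}\,L^\pm(z)_{ac}=\delta_{ab}.$$
This is (2), so part 2 follows from Theorem B(3). ∎

The presentation also recovers the coproduct. Put $C_1=C\otimes1$ and $C_2=1\otimes C$. By (6),
$$\Delta\mathcal L^+_{ab}(z)=\sum_c\mathcal L^+_{cb}(z)\otimes\mathcal L^+_{ac}(C_1^{-1}z),\qquad\Delta\mathcal L^-_{ab}(z)=\sum_c\mathcal L^-_{cb}(C_2^{-1}z)\otimes\mathcal L^-_{ac}(z).$$

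### 4.2. Two variants

**Unconstrained diagonal entries.** One often requires only that the block diagonal parts $\mathsf H^{\pm1}$ of the constant terms be mutually inverse. Suppose that $W$ is absolutely irreducible over the finite type subalgebra, with highest weight $\lambda$. This holds for the modules in [DF, JLM].

As in [RW], the diagonal is then automatically toral. The components of (1) of bidegrees $(0,0)$ and $(\alpha_i,-\alpha_i)$ say that the entries of $\mathsf H$ commute and that
$$\mathsf He_i\mathsf H^{-1}\otimes\mathsf Hf_i\mathsf H^{-1}=e_i\otimes f_i.$$
So conjugation by $\mathsf H$ multiplies $e_i$ and $f_i$ by units $\kappa_i$ and $\kappa_i^{-1}$. By Schur's lemma, $\mathsf H$ acts on $W_{\lambda+\sum_{i\ne0}n_i\alpha_i}$ by $\kappa\prod\kappa_i^{n_i}$ for one further unit $\kappa$. The algebra is therefore $U(R)$ with $\bar\Lambda$ replaced by the external direct sum $\mathbb Z\lambda\oplus\bar Q$. The proof above applies unchanged to this lattice.

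**Rescaled R-matrices.** Replace $R(z)$ by $g(z)R(z)$, with $g\in\Bbbk[[z]]^\times$. This includes the usual rational normalization. The $(\pm,\pm)$ relations do not change. Neither do the components of the mixed relation used for (W) and in Step 2, because $\delta$ has height at least $2$.

So $\phi$ still exists. Step 4 for the $(\pm,\pm)$ relations shows that each $\mathsf Z^\pm$ commutes with $\pi(U)$ and has mutually commuting entries. By (11), these entries commute with $\phi(U)$. Writing $L^\pm(z)=\mathcal L^\pm(z)Z^\pm(z)$, the mixed relation becomes
$$g(C^{-1}z/w)\,Z_1^+(z)Z_2^-(w)=g(Cz/w)\,Z_2^-(w)Z_1^+(z).$$
Hence $U(gR)\cong U_q(\hat{\mathfrak g})\otimes_{\Bbbk[C^{\pm1}]}\mathcal H_g$. Here $\mathcal H_g$ is the Heisenberg-type algebra generated over $\Bbbk[C^{\pm1}]$ by $\mathcal P^+$ and $\mathcal P^-$ with this relation.

## 5. The reflection equation

### 5.1. Statement

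We work in the Kac–Moody case, with $V$ satisfying (H). Let $\tau$ be an isometry of $\Lambda$ with $\tau^2=1$ that permutes the simple roots. Choose parameters $\varsigma_i=\varsigma_{\tau i}\in\Bbbk^\times$, and put $\Lambda^\imath=\{\mu-\tau\mu:\mu\in\Lambda\}$.

The quasi-split ıquantum group $U^\imath\subset U$ (see [Ko]) is generated by the $K_\nu$ with $\nu\in\Lambda^\imath$ and by
$$B_i=F_i+\varsigma_iE_{\tau i}K_i^{-1}.$$
It satisfies $\Delta(U^\imath)\subset U\otimes U^\imath$, since
$$\Delta B_i=F_i\otimes1+K_i^{-1}\otimes B_i+\varsigma_iE_{\tau i}K_i^{-1}\otimes K_{\tau i}K_i^{-1}.\tag{14}$$

Put $c_i=\varsigma_iq^{(\alpha_i,\alpha_{\tau i})/2}$. Define an algebra involution $\psi$ of $U$ by
$$\psi(F_i)=c_iE_{\tau i},\qquad\psi(E_i)=c_i^{-1}F_{\tau i},\qquad\psi(K_\mu)=K_{-\tau\mu}.$$
It reverses the coproduct. Let $\tilde R$ be obtained by applying $\pi\psi$ to the entries of $\mathcal L^+$. Thus
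$$\tilde R=\tilde\Pi\,(\pi\otimes\pi\psi)(\Theta),\qquad\tilde\Pi|_{V_\mu\otimes V_\nu}=q^{-(\mu,\tau\nu)}.$$
Define diagonal matrices by
$$G|_{V_\mu}=q^{-(\mu,\tau\mu)/2},\qquad\Gamma|_{V_\mu}=q^{-(\mu,\tau\mu)/2}K_{\mu-\tau\mu}.$$

Let $\mathcal B(V)$ be generated by a copy $\{K_\nu\}$ of $\Lambda^\imath$ and the entries of $X=1+\sum_{\beta\in Q_+\setminus\{0\}}X_\beta$. Its relations are (W) for $X$ and $\Lambda^\imath$, and the reflection equation for $S=\Gamma X$:
$$R\,S_1\,\tilde R\,S_2=S_2\,\tilde R\,S_1\,R.\tag{15}$$
In the split case $\tau=1$, the matrix $S$ has a prescribed scalar diagonal and (15) is the only relation.

**Theorem C.** *There is an isomorphism $\mathcal B(V)\cong U^\imath\otimes\mathcal Z^+$ that fixes the $K_\nu$ and sends $X_{\alpha_i}$ to $e_iB_i$.*

Steps 1 and 2 below construct the known solution of (15). They use the quasi-K-matrix of [BW, BK, AV], obtained from $\Theta$ in the manner of [KY], and Sklyanin's dressing [Sk]. We include proofs to cover our field and conventions. Step 3 is the new part.

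### 5.2. Proof of Theorem C

**Step 1. The quasi-K-matrix.** Define a linear functional $\upsilon$ on $\tilde U^-$ as follows. Its value on $F_{j_1}\cdots F_{j_n}$ is a sum over the perfect matchings of $\{1,\dots,n\}$ whose arcs $a<b$ satisfy $j_b=\tau j_a$. The weight of a matching is the product of these factors:

* $\varsigma_{j_a}$ for each arc $(a,b)$;
* $q^{-(\alpha_{j_b},\alpha_{j_{a'}})}$ for each pair of arcs with $a<a'<b<b'$;
* $q^{-(\alpha_{j_b},\alpha_{j_{a'}}+\alpha_{j_{b'}})}$ for each pair of arcs with $a<a'<b'<b$.

Remove the arc through the first letter, or the arc through the last letter. Since the form and the parameters are $\tau$-invariant, we get
$$\upsilon(F_iy)=\varsigma_i\upsilon(l_{\tau i}y),\qquad\upsilon(yF_i)=\varsigma_i\upsilon(r_{\tau i}y).\tag{16}$$

The functional vanishes outside the weights $-\gamma-\tau\gamma$ with $\gamma\in Q_+$. A Serre element has such a weight only if it is $F_iF_{\tau i}-F_{\tau i}F_i$. On that element, $\upsilon$ takes the value $\varsigma_i-\varsigma_{\tau i}=0$. By Lemma 2, (U1), (16) and induction on height, $\upsilon(J^-)=0$.

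We may therefore set $\Upsilon=(\mathrm{id}\otimes\upsilon)\Theta=\sum\Upsilon_\beta$. Equations (3) and (16) give
$$[\Upsilon,F_i]=\varsigma_i(K_iE_{\tau i}\Upsilon-\Upsilon E_{\tau i}K_i^{-1}),$$
that is, $\Upsilon B_i=(F_i+\varsigma_iK_iE_{\tau i})\Upsilon$. For $x\in U$ of weight $\beta$ we have
$$G^{-1}\pi(x)G=q^{(\beta,\tau\beta)/2}\pi(xK_{\tau\beta}).\tag{17}$$
In particular $G^{-1}\pi\psi(B_i)G=\pi(F_i+\varsigma_iK_iE_{\tau i})$. For $\nu\in\Lambda^\imath$, the element $K_\nu$ commutes with $\Upsilon$ and is fixed by $\psi$. So $\mathcal K=G\pi(\Upsilon)$ satisfies
$$\mathcal K\,\pi(b)=\pi\psi(b)\,\mathcal K\qquad(b\in U^\imath).\tag{18}$$

**Step 2. A solution with entries in $U^\imath$.** Let $\mathcal M$ be obtained by applying $\psi$ to the entries of $\mathcal L^+$. By (5),
$$\mathcal M\,(\pi\psi\otimes\mathrm{id})\Delta^{\rm op}(x)=(\pi\psi\otimes\mathrm{id})\Delta(x)\,\mathcal M.$$
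Put $\mathcal S=\mathcal M\mathcal K\mathcal L^+$. Combining the last equation with (5) and (18) gives
$$\mathcal S\,(\pi\otimes\mathrm{id})\Delta(b)=(\pi\psi\otimes\mathrm{id})\Delta(b)\,\mathcal S\qquad(b\in U^\imath).\tag{19}$$

Move the diagonal factors of $\mathcal S$ to the left, using (4) and (17). We find $\mathcal S=\Gamma\,(\pi\otimes\mathrm{id})(\Xi)$, where
$$\Xi=\Big(\sum_\beta q^{(\beta,\tau\beta)/2}(1\otimes K_{-\beta})(\mathrm{id}\otimes\psi)\Theta_\beta\Big)\Big(\sum_\beta\Upsilon_\beta\otimes K_{-\beta}\Big)\,\Theta.\tag{20}$$
Its components $\Xi_\beta\in U_\beta^+\otimes U$ do not depend on $V$. We have $\Xi_0=1$ and $\Xi_{\alpha_i}=E_i\otimes B_i$.

We claim that $\Xi_\beta\in U_\beta^+\otimes U^\imath$. For $b=B_i$, equation (19) says that
$$\Xi\,\Delta(B_i)=\big(F_i\otimes1+K_i\otimes B_i+\varsigma_iK_iE_{\tau i}\otimes K_iK_{\tau i}^{-1}\big)\,\Xi$$
holds after applying $\pi\otimes\mathrm{id}$. We have not used (H), so this is true for every weight module.

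Let $\beta\neq0$, let $\ell$ be a functional on $U$ vanishing on $U^\imath$, and put $x=(\mathrm{id}\otimes\ell)\Xi_\beta$. Take the component of weight $\beta-\alpha_i$ in the first factor. By (14) and induction on height, $[x,F_i]$ acts by zero on every weight module. Write $[x,F_i]=x'K_i+x''K_i^{-1}$ with $x',x''\in U^+$. Applying this element to the generators of the lowest weight Verma modules of lowest weights $0$ and $\alpha_i$ gives $x'=x''=0$. So $x=0$ by (U2), which proves the claim.

We may therefore take $b$ in (19) to be any entry of $\mathcal S$. By (6),
$$\Delta(\mathcal S_{aa'})=\sum_{c,c'}\mathcal M_{ac}\mathcal L^+_{c'a'}\otimes\mathcal S_{cc'}.$$
Applying $\pi$ to the first factor gives the entries of $\tilde R\mathcal S_1R$. Applying $\pi\psi$ gives the entries of $R\mathcal S_1\tilde R$. So (19) yields
$$\mathcal S_2\tilde R\mathcal S_1R=R\mathcal S_1\tilde R\mathcal S_2.$$
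Taking $b=K_\nu$ in (19) yields (W). Since $Z_1^+$ and $Z_2^+$ commute with $R$ and $\tilde R$, we obtain a homomorphism
$$\Psi:\mathcal B(V)\to U^\imath\otimes\mathcal Z^+,\qquad S\mapsto\mathcal SZ^+,\quad K_\nu\mapsto K_\nu.$$

We have $\Psi(X_{\alpha_i})=e_iB_i$, so the image contains $U^\imath$. It then contains the entries of $\mathcal S^{-1}$, and hence those of $Z^+$. Thus $\Psi$ is surjective.

**Step 3. Injectivity.** Let $\mathcal N$ be the algebra generated by the entries of $X$ with the single matrix relation
$$R\,\Pi X_1\Pi^{-1}X_2=\Pi X_2\Pi^{-1}X_1\,R.\tag{21}$$
It is $Q$-graded, so (W) defines a smash product $\Lambda\ltimes\mathcal N$. In this algebra $L^+=HX$ satisfies
$$L_1^+L_2^+=H_1H_2\,\Pi X_1\Pi^{-1}X_2.$$
Hence (21) is equivalent to the $(+,+)$ relation, and $\Lambda\ltimes\mathcal N=\mathcal A^+(V)$. By Theorem B(2), the map
$$\Lambda^\imath\ltimes\mathcal N\to U\otimes\mathcal Z^+,\qquad X\mapsto(\pi\otimes\mathrm{id})(\Theta)\,Z^+\tag{22}$$
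is injective.

Filter $\mathcal B(V)$ by giving $K_\nu$ degree $0$ and the entries of $X_\beta$ degree $\operatorname{ht}\beta$. The components of $\tilde R$ have bidegrees $(\gamma,\tau\gamma)$ with $\gamma\in Q_+$. So, in each entry of (15), the terms of top filtration degree are obtained by replacing $\tilde R$ with $\tilde\Pi$.

By (W), $\Pi\tilde\Pi\Gamma_2$ commutes with $X_1$. Therefore
$$S_1\tilde\Pi S_2=\Gamma_1\Gamma_2\tilde\Pi\cdot\Pi X_1\Pi^{-1}X_2,$$
and likewise with the two factors exchanged. The matrix $\Gamma_1\Gamma_2\tilde\Pi$ depends only on the total weight, so it commutes with $R$. The top terms of (15) are thus equivalent to (21). This gives a surjection
$$\Lambda^\imath\ltimes\mathcal N\to\operatorname{gr}\mathcal B(V).$$

Grade $U\otimes\mathcal Z^+$ by
$$\deg F_i=1,\qquad\deg E_i=-1,\qquad\deg K_\mu=0,\qquad\deg Z^+_\beta=\operatorname{ht}\beta.$$
By (20), the entries of $\Psi(X_\beta)$ have degree at most $\operatorname{ht}\beta$. Their components of that degree are given by (22). So the composite
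$$\Lambda^\imath\ltimes\mathcal N\twoheadrightarrow\operatorname{gr}\mathcal B(V)\xrightarrow{\operatorname{gr}\Psi}U\otimes\mathcal Z^+$$
is the injection (22), and $\operatorname{gr}\Psi$ is injective. The filtration on $\mathcal B(V)$ is exhaustive and bounded below, so $\Psi$ is injective. ∎

### 5.3. The affine case

Take $V=W[z^{\pm1}]$ as in §4, and let $\Lambda\subset\mathbb QQ$ be generated by its weights and their images under $\tau$. Then $\tilde R=\tilde R(z,w)$ is a power series in $z$ and $w$. It depends only on $zw$ if $\tau(0)=0$.

Requiring $S$ to commute with $z$ turns it into a matrix series $S(z)$ on $W$. Since $\mathcal S$ commutes with $z$, this requirement corresponds under $\Psi$ to $[Z^+,z]=0$. Theorem C therefore gives the following.

**Corollary.** *Let $\hat{\mathfrak g}$ be of any affine type, let $\tau$ be any diagram automorphism with $\tau^2=1$, and let $W$ be as in Theorem A. Consider the algebra generated by the $K_\nu$, $\nu\in\Lambda^\imath$, and the coefficients of a series $S(z)$ supported in $Q_+$ with diagonal $\Gamma$, subject to (W) and*
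$$R(z/w)\,S_1(z)\,\tilde R(z,w)\,S_2(w)=S_2(w)\,\tilde R(z,w)\,S_1(z)\,R(z/w).$$
*This algebra is isomorphic to $U^\imath\otimes\mathcal P^+$.*
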